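\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Painlev\'e Property of Noncommutative Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the symmetries of a differential equation on an associative algebra control the singularities of its matrix solutions. In every commutative hierarchy on a smooth algebra, and for every $N$, all flows in a subspace of finite codimension have no branch points on $N\times N$ matrices. For Hamilton flows of a modified double Poisson bracket we prove that Liouville integrability in sizes $N$ and $2N$, together with a rank condition, implies algebraic complete integrability in size $N$. No Lax pair is assumed.
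\end{abstract}
\maketitle

\section{Introduction}

A derivation of a finitely generated associative algebra $\A$ defines an ordinary differential equation on each of the schemes
\begin{align*}
\Rep_N(\A)=Hom(\A,Mat_N(\C)).
\end{align*}
A.~Mikhailov and V.~Sokolov \cite{MS} proposed to call such an equation integrable if it has an infinite hierarchy of symmetries or trace integrals. They expected its matrix reductions to be integrable in a conventional sense as well. The Hamiltonian side of this theory rests on the brackets of M.~Van~den~Bergh \cite{VdB} and W.~Crawley-Boevey \cite{CB}. S.~Arthamonov \cite{Art15,Art17} modified them in order to treat a system of M.~Kontsevich \cite{Kon,WE}, and more modified brackets were found in \cite{GG,Fai}.

There is an older notion of integrability, due to Kovalevskaya and Painlev\'e. It asks that the solutions do not branch in complex time. Its strongest form is algebraic complete integrability, in which the flows are linear on commutative algebraic groups \cite{AMV}. For commuting variables neither property follows from the existence of integrals and symmetries. For instance, $\ddot x=x^4$ is Liouville integrable and has the solution $ct^{-2/3}$. For matrix equations the symmetry test and the Painlev\'e test are used side by side \cite{BS98,SW,BS23}. As far as we know, however, the absence of branching has been proved only for particular systems, by solving them or by means of a Lax pair, as in \cite{Miwa,Mal}.

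In this note we prove that for noncommuting variables the first notion implies the second. Suppose that a flow can be stopped by a symmetry at one generic representation while it keeps running at another. Then its solutions have no branch points (Theorem \ref{th:Painleve}). In any commutative hierarchy this condition holds on a subspace of finite codimension. In a homogeneous hierarchy it holds, for each $N$, in all but finitely many degrees (Corollary \ref{cor:Hierarchy}).

We also prove a noncommutative form of the Liouville--Arnold theorem. If a nondegenerate family of trace Hamiltonians is Liouville integrable in sizes $N$ and $2N$, then its generic level sets in size $N$ are open subsets of commutative algebraic groups, and the flows are linear on them (Theorem \ref{th:Liouville}).

Both proofs use the action of the flows on block triangular matrices, which is the basic tool of noncommutative function theory \cite{KVV}. It attaches to a pair of solutions a linear system that detects when the two solutions meet. The second proof also adapts the method of J.~Morales-Ruiz, J.-P.~Ramis and C.~Sim\'o \cite{MRS}, see also \cite{AZ}, to a singular point of the moduli space.

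Section \ref{sec:Hierarchies} contains the definitions, and Section \ref{sec:Pairs} describes the linear system. The two theorems are proved in Sections \ref{sec:Painleve} and \ref{sec:Liouville}. In Section \ref{sec:Examples} we give examples and show that the nondegeneracy assumptions cannot be dropped.

\section{Hierarchies on associative algebras}
\label{sec:Hierarchies}

Throughout, $\A$ is a finitely generated \emph{smooth} algebra over $\C$. This means that the kernel $\Omega^1$ of the multiplication $\A\otimes\A\to\A$ is a projective bimodule. Free algebras, group algebras of free groups and path algebras of quivers are smooth. The scheme $\Rep_N(\A)$ is then smooth, and we fix a connected component $R$ of it.

A derivation $\eta$ of $\A$ defines a $GL_N$-invariant vector field on $R$, which sends the matrix function $M\mapsto M(a)$ to $M\mapsto M(\eta a)$. We denote this field by $\eta$ too, and its value at $M$ by $\eta_M$. The construction respects commutators. A \emph{symmetry} of a derivation $\delta$ is a derivation commuting with $\delta$.

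\begin{definition}
\label{def:Detachable}
A derivation $\delta$ is \textbf{detachable} on $R$ if there are symmetries $\eta_1,\dots,\eta_r$ of $\delta$ and rational functions $f_1,\dots,f_r$ on $R\times R$ such that
\begin{align*}
\sum_if_i(M,M')\,(\eta_i)_M=0,\qquad \sum_if_i(M,M')\,(\eta_i)_{M'}=\delta_{M'}.
\end{align*}
\end{definition}

The $\eta_i$ are not required to commute with each other.

\begin{definition}
Let $\mathfrak v$ be a linear space mapping to the regular sections of a vector bundle on $R$. Let $\mathfrak v_M$ be its image in the fibre at $M$, and call $\nu=\max_M\dim\mathfrak v_M$ the rank of $\mathfrak v$. We say that $\mathfrak v$ is \textbf{nondegenerate} on $R$ if the map $\mathfrak v\to\mathfrak v_M\oplus\mathfrak v_{M'}$ has rank $2\nu$ for some, and hence for a generic, pair $(M,M')$.
\end{definition}

If a space of commuting derivations is nondegenerate as a space of vector fields, then all its elements are detachable. Indeed, take for the $\eta_i$ any $2\nu$ elements that are independent at a generic pair.

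\begin{lemma}
\label{lem:Codim}
Every $\mathfrak v$ contains a nondegenerate subspace of finite codimension.
\end{lemma}
\begin{proof}
Among the subspaces of finite codimension choose one, $\mathfrak w$, of least rank $\nu$. Let $\dim\mathfrak w_M=\nu$. The elements of $\mathfrak w$ vanishing at $M$ form a subspace of finite codimension, which therefore has rank $\nu$ at some point $M'$. Then $\mathfrak w$ has rank $2\nu$ at $(M,M')$.
\end{proof}

\begin{definition}
A vector field has the \textbf{Painlev\'e property} if every solution which can be continued analytically along all paths in a domain $\Omega\subset\C$ is single-valued in $\Omega$.
\end{definition}

For a punctured disc $\Omega$ this excludes algebraic, logarithmic and all other branch points.

\section{Linear system on pairs of representations}
\label{sec:Pairs}

For $M,M'\in R$ let $\T_{M,M'}$ be the space of linear maps $e:\A\to Mat_N(\C)$ such that
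\begin{align}
a\longmapsto\begin{pmatrix}M(a)&e(a)\\0&M'(a)\end{pmatrix}
\label{eq:Triangular}
\end{align}
is a representation. This is the space of bimodule maps from $\Omega^1$ to $Hom(M',M)$. Since $\Omega^1$ is finitely generated and projective, these spaces form a vector bundle $\T$ on $R\times R$. Its restriction to the diagonal is the tangent bundle of $R$.

The vector field of a derivation $\eta$ on $\Rep_{2N}(\A)$ is tangent to the locus (\ref{eq:Triangular}), where it reads $\dot e(a)=e(\eta a)$. So we get a vector field $\eta^\T$ on the total space of $\T$. It is linear on the fibres and covers the field $(\eta,\eta)$ on $R\times R$. Commuting derivations give commuting fields.

Conjugation of $M\oplus M'$ by constant unipotent block matrices gives a map
\begin{align*}
\iota:Mat_N(\C)\to\T_{M,M'},\qquad \iota(Z)(a)=M(a)Z-ZM'(a).
\end{align*}
The flows commute with conjugation, so each section $\iota(Z)$ is invariant under all $\eta^\T$. In particular this holds for
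\begin{align*}
u=\iota(1)=M-M',
\end{align*}
which vanishes exactly on the diagonal.

Below $\T$ acquires a connection that has a pole in a parameter. The next lemma, a form of Hartogs' phenomenon, shows that the pole does not affect analytic continuation.

\begin{lemma}
\label{lem:Hartogs}
Let $Z$ be a complex manifold and let $\mathcal E$ be a holomorphic vector bundle on a neighbourhood of $Z\times\{0\}$ in $Z\times\C$. Denote the last coordinate by $\e$. Suppose that for $\e\neq0$ the bundle carries a flat connection along $Z$ which depends holomorphically on $\e$. Then a horizontal section holomorphic near $(z_0,0)$ continues along every path in $Z\times\{0\}$ as a holomorphic horizontal section.
\end{lemma}
\begin{proof}
It is enough to extend the section over a polydisc $D\ni z_0$ such that $\mathcal E$ is trivial on $D\times\{|\e|<r\}$. Decrease $r$ if necessary. Solving the linear equations for each $\e\ne0$, we extend the section holomorphically to $D\times\{0<|\e|<r\}$. The coefficients of the negative powers of $\e$ in its Laurent series are holomorphic on $D$. They vanish near $z_0$, so they vanish identically.
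\end{proof}

\section{Painlev\'e property}
\label{sec:Painleve}

\subsection{Pairs of points on a trajectory}

Let $\delta$ be detachable on $R$, and let $M\in R$ be generic. Choose a holomorphic arc $M^\e$ with $M^0=M$ such that the $f_i$ are regular at $(M,M^\e)$ for $\e\neq0$. Put
\begin{align*}
\eta^\e=\sum_if_i(M,M^\e)\,\eta_i.
\end{align*}
This is a symmetry of $\delta$ depending meromorphically on $\e$. The flow of $\delta$ preserves the fields $\eta^\e$ and $\eta^\e-\delta$. Hence $\eta^\e$ vanishes along the whole trajectory of $M$ and equals $\delta$ along the whole trajectory of $M^\e$.

Let $\Sigma$ be the universal cover of the Riemann surface of the solution with initial value $M$. It has a base point $o$ and a locally biholomorphic time function $t:\Sigma\to\C$. The solutions with initial values $M^\e$ define a holomorphic map $m(x,\e)$ from a neighbourhood of $\Sigma\times\{0\}$ to $R$. We write $m(x)=m(x,0)$. Consider the three-dimensional complex manifold
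\begin{align*}
Z=\{(x,y,x',y')\in\Sigma^4\;|\;t(y)-t(x)=t(y')-t(x')\}.
\end{align*}
Let $Z_0$ be its connected component containing the points $(x,y,x,y)$.

\begin{proposition}
\label{prop:Quadruple}
If $(x,y,x',y')\in Z_0$ and $m(x)=m(y)$, then $m(x')=m(y')$.
\end{proposition}
\begin{proof}
Pull $\T$ back by the map $(x,y,\e)\mapsto(m(x,0),m(y,\e))$. This map sends $\partial_x+\partial_y$ to $(\delta,\delta)$, and for $\e\neq0$ it sends $\partial_y$ to $(0,\delta)=(\eta^\e,\eta^\e)$. The commuting fields $\delta^\T$ and $(\eta^\e)^\T$ therefore define a flat connection along $\Sigma^2$ for $\e\neq0$. The section $u$ is horizontal. In the direction $\partial_x+\partial_y$ the connection is holomorphic at $\e=0$ too.

Let $q,q':Z\to\Sigma^2$ be the two projections. For a point of $Z$ close to $(o,o,o,o)$, the pair $(x',y')$ is obtained from $(x,y)$ by a short flow of $\partial_x+\partial_y$. Parallel transport along this flow is a section $\Psi$ of $Hom(q^*\T,q'^*\T)$. It is holomorphic at $\e=0$, it is horizontal by flatness, and
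\begin{align}
\Psi(q^*u)=q'^*u.
\label{eq:Psiu}
\end{align}
By Lemma \ref{lem:Hartogs}, $\Psi$ continues holomorphically along every path in $Z_0\times\{0\}$, and (\ref{eq:Psiu}) continues with it. At the given point and $\e=0$ we have $q^*u=0$. Hence $q'^*u=0$.
\end{proof}

\subsection{Absence of branching}

We need the mountain climbing lemma, see \cite{Whi}.

\begin{lemma}
\label{lem:Mountain}
Let $f,g$ be piecewise linear functions on $[0,1]$ with $f(0)=g(0)=\max f=\max g$ and $f(1)=g(1)=\min f=\min g$. Then the set $\{(a,b)\,|\,f(a)=g(b)\}$ contains a piecewise linear path from $(0,0)$ to $(1,1)$.
\end{lemma}
\begin{proof}
The set is a polyhedron containing both corners. If they lie in different components, then its complement in the square contains a path joining the two boundary arcs between these corners. But $f(a)-g(b)$ is nonnegative on one arc and nonpositive on the other.
\end{proof}

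\begin{theorem}
\label{th:Painleve}
Let $\delta$ be detachable on $R$. If a solution of $\dot M=\delta_M$ can be continued twice in succession along a closed path in $\C$, then it returns to its initial germ after one turn. In particular, $\delta$ has the Painlev\'e property on $R$.
\end{theorem}
\begin{proof}
Start the path at a point where its imaginary part is least. By assumption the solution continues for one full turn from this point. If it closes up there, then by uniqueness of solutions it closes up at the original base point as well. So let $\gamma:[0,1]\to\C$ be a closed path along which the solution continues once, with $\gamma(0)$ a lowest point. Passing to an inscribed polygon, we make $\gamma$ piecewise linear. By continuous dependence on initial data we may take the initial value to be generic. Lift $\gamma$ to $\tilde\gamma:[0,1]\to\Sigma$. We must show that $m(\tilde\gamma(0))=m(\tilde\gamma(1))$.

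Let $\gamma(\tau)$ be a highest point. Apply Lemma \ref{lem:Mountain} to $\mathrm{Im}\,\gamma$ on the two arcs leading from $\tau$ to $0$ and to $1$. We get piecewise linear functions $c(r),d(r)$, $r\in[0,1]$, such that
\begin{align*}
c(0)=d(0)=\tau,\qquad c(1)=0,\qquad d(1)=1,
\end{align*}
and $\ell(r)=\gamma(d(r))-\gamma(c(r))$ is real. Note that $\ell(0)=\ell(1)=0$. Put $p(r)=(\tilde\gamma(c(r)),\tilde\gamma(d(r)))\in\Sigma^2$.

Choose zeros $0=r_0<\dots<r_k=1$ of $\ell$ such that $\ell$ does not change sign on any $[r_i,r_{i+1}]$. On such an interval apply Lemma \ref{lem:Mountain} to $|\ell|$, going from a maximum point $r$ to the two ends. This gives a path in $Z$ from $(p(r),p(r))$ to $(p(r_i),p(r_{i+1}))$. So the latter point lies in $Z_0$.

The two components of $p(r_0)$ are equal. By Proposition \ref{prop:Quadruple} and induction, the two components of each $p(r_i)$ have the same image under $m$. For $i=k$ this is the claim.
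\end{proof}

\begin{corollary}
\label{cor:Hierarchy}
Let $\mathfrak g$ be a linear space of commuting derivations of $\A$, and let $N\geqslant1$.
\begin{enumerate}[(a)]
\item All elements of some subspace of finite codimension in $\mathfrak g$ have the Painlev\'e property on $\Rep_N(\A)$.
\item If $\A$ is graded and $\mathfrak g=\bigoplus\mathfrak g_j$ is a graded subspace of derivations, then this subspace can be chosen to contain all but finitely many $\mathfrak g_j$.
\end{enumerate}
\end{corollary}
\begin{proof}
The $\delta\in\mathfrak g$ that satisfy Definition \ref{def:Detachable} with all $\eta_i\in\mathfrak g$ form a linear subspace. It has finite codimension by Lemma \ref{lem:Codim}. In case (b) it is stable under the grading action of $\C^*$, so it is graded. Intersect these subspaces over the finitely many components $R$ and apply Theorem \ref{th:Painleve}.
\end{proof}

\section{Liouville integrable systems on the moduli space of representations}
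\label{sec:Liouville}

Now let $\A$ carry a modified double Poisson bracket, for example a double Poisson bracket. We use the following facts from \cite[Sections 2, 3]{Art17}. The space $\A_\natural=\A/[\A,\A]$ is a Lie algebra, and $h\mapsto\delta_h=\{h,\_\}$ is a Lie algebra homomorphism from it to the derivations of $\A$. There is a biderivation of $\C[\Rep_N(\A)]$ with $\{\tr h,\_\}=\delta_h$, and it restricts to a Poisson bracket on the invariant functions. In particular, $(\delta_h)_M$ depends linearly on the differential of $\tr h$ at $M$.

Let $H\subset\A_\natural$ be a commutative Lie subalgebra. We call $H$ \emph{nondegenerate} on $R$ if the space of forms $d\tr h$, $h\in H$, is nondegenerate. Equivalently, $H$ gives twice as many independent functions on the block diagonal matrices $M\oplus M'$ as on $R$. Then all $\delta_h$ are detachable, and we obtain

\begin{corollary}
\label{cor:Hamilton}
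All Hamilton flows of a nondegenerate commutative subalgebra $H$ have the Painlev\'e property on $R$.
\end{corollary}

On an irreducible Poisson variety of dimension $D$ and generic rank $2r$, call a Poisson commutative field of rational functions \emph{complete} if it has transcendence degree $D-r$. The Hamilton fields of its elements then span the tangent spaces to its generic level sets.

Assume that $R$ contains a simple representation. Let $X$ be the moduli space of simple representations in $R$. It is a smooth variety, of dimension $d$ say. Let $R_2$ be the component of $\Rep_{2N}(\A)$ containing the sums $M\oplus M'$ with $M,M'\in R$, and let $Q=R_2/\!/GL_{2N}$.

\begin{theorem}
\label{th:Liouville}
Let $H\subset\A_\natural$ be a commutative Lie subalgebra such that
\begin{enumerate}[(i)]
\item $H$ is nondegenerate on $R$;
\item on $X$, the functions $\tr h$ and the rational Casimirs generate a complete field;
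\item on $Q$, the functions $\tr h$ lie in some complete field.
\end{enumerate}
Then the system on $X$ is algebraically completely integrable. Namely, on a dense open subset of $X$, each component of a generic level set of the field in (ii) is a Zariski open subset of a commutative algebraic group, and the fields $\delta_h$ are invariant vector fields on this group.
\end{theorem}

Conditions (ii) and (iii) hold if $H$ is Liouville integrable in all sizes. The rest of this section is the proof.

\subsection{Two nearby level sets}

The algebraic closure in $\C(X)$ of the field in (ii) defines a smooth morphism $\pi:X^\circ\to B$ with irreducible fibres, where $X^\circ\subset X$ is open and dense. Shrinking $X^\circ$, we find $h_1,\dots,h_n\in H$ whose fields $\theta_j=\delta_{h_j}$ form a frame of $\ker d\pi$. Any $\delta_h$ is a combination of the $\theta_j$. Since the fields commute, the coefficients are functions on $B$. Fix a generic $b\in B$ and put $F=\pi^{-1}(b)$. For $n=0$ there is nothing to prove.

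Let $n=1$. If $\theta_1$ had a pole on the smooth completion of the curve $F$, then near this pole the time would be $t=z^k$ with $k\geqslant2$ in a local coordinate $z$. The solution $z=t^{1/k}$ lifts to $R$ along every path in a punctured disc, because the simple representations form a principal $PGL_N$-bundle over $X$ and $\delta_{h_1}$ is invariant. This contradicts Corollary \ref{cor:Hamilton}. So $\theta_1$ is holomorphic on the completed curve, and the complement of its zeros is an elliptic curve, $\C^*$ or $\C$. The theorem follows in this case without (iii).

From now on $n\geqslant2$. Choose a general smooth curve $C\subset B$ through $b$, with local parameter $\e$ at $b$. Put $\F=\pi^{-1}(C)$ and denote its fibres by $F_\e$, so that $F_0=F$. By (i), after shrinking $C$ there are $\xi_1,\dots,\xi_n\in H\otimes\C[C\setminus b]$ such that the Hamilton field of $\xi_j(\e)$ vanishes on $F$ and equals $\theta_j$ on $F_\e$.

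On pairs of simple representations consider
\begin{align*}
E=\mathrm{coker}\,\iota=\Ext^1(M',M).
\end{align*}
By Schur's lemma $\iota$ is injective unless $M\cong M'$, and in that case its kernel is a line. So $E$ is a vector bundle of rank $d-1$ away from the pairs with $M\cong M'$, while at these pairs its fibre has dimension $d$.

The bundle $\T$, the map $\iota$ and the fields $\eta^\T$ are equivariant under $SL_N\times SL_N$, which acts with finite stabilizers. Hence they descend to \'etale charts of $X\times X$, uniquely up to local isomorphism. We use such charts without further comment.

Restrict everything to $F\times\F$. The lifts of the $\delta_{h_j}$ differentiate $\T$ and $E$ along the fields $(\theta_j,\theta_j)$, and they have no poles. The lifts of the $\xi_j$ give operators $\nabla_j$ along the fields $\partial_j=(0,\theta_j)$, with poles only at $\e=0$. All these operators commute. Together they form a flat connection along $F\times F_\e$ for $\e\neq0$.

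\subsection{Differential Galois group}

Let $k$ be the algebraic closure of $\C(F\times\F)$, with the derivations $\partial_1,\dots,\partial_n$. Its field of constants $k_0$ is algebraically closed.

\begin{lemma}
\label{lem:Galois}
The differential Galois group of $(E,\nabla_1,\dots,\nabla_n)$ over $k$ is commutative.
\end{lemma}
\begin{proof}
Lift the generic point of $F\times\F$ to $M,M'\in R(k)$ and put $\mu=M\oplus M'$. Let $\OO$ be the completed local ring of $Q_k$ at the image of $\mu$. It is a domain, since $Q$ is normal. By the choice of $\xi_j$ we have $\partial_j(f(\mu))=\{\tr\xi_j,f\}(\mu)$ for all $f\in\C[Q]$. So the commuting derivations
\begin{align*}
D_j=\partial_j\otimes1+\{\tr\xi_j,\_\}
\end{align*}
of $k\otimes\C[Q]$ preserve the maximal ideal of $\mu$ and act on $\OO$.

Filter $\OO$ by the ideals $J^r$ of functions vanishing to order $r$ at $\mu\in R_2$. By the slice theorem \cite{Luna}, the associated graded ring is $k[W]^{\mathrm{Aut}\,\mu}$, where $W=\Ext^1(\mu,\mu)$. After adding a block diagonal infinitesimal conjugation, which does not affect invariant functions, $D_j$ preserves the ideal of $\mu$ in $k\otimes\C[R_2]$. Thus it preserves the filtration and acts on the graded ring through its linearization at $\mu$. The linearization preserves the four blocks of $W$. The off-diagonal blocks are $E$ with its connection and $E'=\Ext^1(M,M')$, both of rank $d-1>0$. Hence $(E\otimes E')^*$ is a differential submodule of $J^2/J^3$.

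Consider the tensor category of differential modules generated by $E$, $E'$ and all $\OO/J^r$. Let $G$ be the group of tensor automorphisms of its forgetful functor to $k$-vector spaces. The image of $G$ in the linear group of any object is a $k$-form of the differential Galois group of that object, and $\mathrm{Lie}\,G$ surjects onto the Lie algebra of this image; see \cite{Katz,vdPS}. An element $\rho\in\mathrm{Lie}\,G$ acts on $\OO$ as a continuous $k$-linear derivation. It preserves all closed $D$-stable subspaces of $\OO\oplus\OO$ and of $(\OO\,\widehat\otimes\,\OO)\oplus\OO$, because they are limits of subobjects.

Let $K$ be the complete field in (iii). Take $f\in K$ with Hamilton field $\zeta$. Then $D_jf=0$ and $[D_j,\zeta]=0$. So the kernels of the two maps to $\mathrm{Frac}\,\OO$ given by
\begin{align*}
(x,y)\mapsto x-fy,\qquad (x\otimes y,z)\mapsto x\zeta(y)-z
\end{align*}
are closed and $D$-stable. Since $\rho$ preserves them, $\rho(f)=0$ and $[\rho,\zeta]=0$.

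By completeness, there are independent commuting Hamilton fields $\zeta_i$ of elements of $K$ that span all derivations vanishing on $K$. Hence $\rho=\sum c_i\zeta_i$ with $c_i\in\mathrm{Frac}\,\OO$, and $[\rho,\zeta_l]=0$ gives $\zeta_l(c_i)=0$. Any two derivations of this form commute. Therefore a commutator in $\mathrm{Lie}\,G$ acts on $E\otimes E'$ by zero. It then acts on $E$ by a scalar, which is zero because its trace is zero. Finally, the Galois group is connected, since $k$ is algebraically closed.
\end{proof}

Given a local section $a(\e)$ of $\F\to C$, we use the coordinates $(s,\e)\mapsto\exp(s\theta)a(\e)$ on $\F$, where $s\theta=\sum s_j\theta_j$. In them $\partial_j=\partial/\partial s_j$.

\begin{corollary}
\label{cor:NormalForm}
There is a dense Zariski open set $U\subset F\times F$, disjoint from the diagonal, with the following property. Near each point of $U\subset F\times\F$, after replacing $\e$ by a root, the system $\nabla_j$ on $E$ has a fundamental matrix
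\begin{align}
Y_0\,e^S,\qquad S=\mathrm{diag}(S_\alpha),
\label{eq:NormalForm}
\end{align}
where $Y_0$, $Y_0^{-1}$ and $S$ are meromorphic with poles only at $\e=0$.
\end{corollary}
\begin{proof}
We use the Kolchin--Kovacic theorem \cite[Section 1.5 and Appendix D]{vdPS}. It says that over an algebraically closed differential field, a gauge transformation brings the connection matrices into the Lie algebra of the Galois group. So after a gauge transformation $g$ over $k$, the matrices $A_j$ lie in $k\otimes\mathfrak a$ for a commutative Lie algebra $\mathfrak a$ of matrices over $k_0$. We may assume that the elements of $\mathfrak a$ are block diagonal, each block being a scalar plus a strictly upper triangular matrix.

Only finitely many algebraic functions occur here. Near a generic point of the divisor $\e=0$ they are meromorphic in a root of $\e$ and the other coordinates, with poles only at $\e=0$. Since the $A_j$ commute, flatness says that $\sum A_jds_j$ is closed. Let $P$ be its primitive vanishing at $s=0$, and let $S$ be the diagonal part of $P$. Then $ge^P=ge^{P-S}e^S$ is a fundamental matrix. Here $P-S$ is nilpotent, so we can take $Y_0=ge^{P-S}$.
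\end{proof}

\subsection{Rigidity}

Let $p=(M_1,M_2)\in U$, and let $a(\e)$ be a formal section of $\F\to C$ through $M_2$. Pull $E$ back by
\begin{align*}
(s,\e)\longmapsto(M_1,\exp(s\theta)a(\e)).
\end{align*}
The result is a free $\C[[s,\e]]$-module $E[p,a]$ with the operators $\e^l\nabla_j$, where $l$ bounds the orders of the poles.

\begin{proposition}
\label{prop:Rigidity}
Let $p=(M_1,M_2)$ and $p'=(M_1,M_2')$ lie in $U$. If $E[p,a]\cong E[p',a']$ for a convergent section $a$ and a formal section $a'$, then $M_2=M_2'$.
\end{proposition}
\begin{proof}
We first make the isomorphism convergent. Call it $\widehat\Psi$. Write $a'=\exp(\sigma(\e)\theta)a_0'$, with $a_0'$ convergent and $\sigma$ a formal series without constant term. Replace $\e$ by a root so that (\ref{eq:NormalForm}) holds near $p$ and $p'$, and mark the data at $p'$ by primes. The matrix
\begin{align*}
c=Y_0'(s+\sigma,\e)^{-1}\,\widehat\Psi\,Y_0(s,\e)
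\end{align*}
has entries in $\C[[s,\e]][\e^{-1}]$. They satisfy $d_sc_{\alpha\beta}=c_{\alpha\beta}\,d_sT_{\alpha\beta}$, where $T_{\alpha\beta}$ is $S'_\alpha(s+\sigma,\e)-S_\beta(s,\e)$ minus its value at $s=0$.

If $c_{\alpha\beta}\neq0$, comparison of the lowest powers of $\e$ shows that $T_{\alpha\beta}$ has no pole. Then $c_{\alpha\beta}=\kappa_{\alpha\beta}(\e)e^{T_{\alpha\beta}}$ for a formal Laurent series $\kappa_{\alpha\beta}$. Truncate $\sigma$ and all $\kappa_{\alpha\beta}$ at a high order. These $T_{\alpha\beta}$ still have no poles, and $\Psi=Y_0'cY_0^{-1}$ becomes a meromorphic horizontal map congruent to $\widehat\Psi$ modulo $\e$. So $\Psi$ is a holomorphic isomorphism, and $a'$ is now convergent.

Define
\begin{align*}
\psi(M,\exp(s\theta)a(\e))=(M,\exp(s\theta)a'(\e)),\qquad M\in F.
\end{align*}
Transport $\Psi$ along the fields $(\theta_j,\theta_j)$, whose lifts have no poles. This extends it to an isomorphism $E\to\psi^*E$ near $p$ which is horizontal for the full connection.

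Suppose that $M_2\neq M_2'$. Move the first point from $M_1$ to $M_2$ along a path in $F$ that avoids $M_2'$ and meets $M_2$ only at its end. Keep $s=0$ and $\e=0$. The sheaves $\T$ and $\psi^*E$ are vector bundles along the whole path. By Lemma \ref{lem:Hartogs}, the composition $\T\to E\to\psi^*E$ continues holomorphically to a small ball around $(M_2,M_2)$. It still vanishes on the image of $\iota$, so on this ball we get a map
\begin{align*}
\Phi:E\to\psi^*E.
\end{align*}

The ball has dimension $2n+1$. The diagonal $\Delta$ of $F\times F$ has codimension $n+1\geqslant3$ in it. By Lemma \ref{lem:Hartogs} again, $\Psi^{-1}$ continues along paths in $\{\e=0\}\setminus\Delta$. Hence $\det\Phi$ has no zeros on this set. Now $\det E\cong\det\T$ locally extends across $\Delta$ as a line bundle, and $\Delta$ has codimension $n\geqslant2$ in $\{\e=0\}$. So $\det\Phi$ extends holomorphically and does not vanish at the centre. After shrinking the ball, $\Phi$ is an isomorphism off $\Delta$.

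The map $\iota$ is a locally free resolution of $E$ of length one. Since $\Delta$ has codimension at least three, $E$ has depth at least two along $\Delta$. Therefore $\Phi$ is an isomorphism on the whole ball, and $E$ is locally free there. This is absurd, because $E$ has rank $d-1$ and its fibre at the centre has dimension $d$.
\end{proof}

\subsection{Group law}

\begin{proposition}
\label{prop:Graph}
Let $p\in U$, and let $Y\subset F\times F$ be the Zariski closure of the local orbit of $p$ under the fields $(\theta_j,\theta_j)$. Then the first projection $Y\to F$ is birational.
\end{proposition}
\begin{proof}
The variety $Y$ is irreducible and dominates $F$. Fix a convergent section $a$ at $p$. Let $Y^*$ be the set of $p'\in Y\cap U$ such that $E[p,a]\cong E[p',a']$ for some formal $a'$. The lifts of the fields $(\theta_j,\theta_j)$ are regular and commute with the $\nabla_j$. So $Y^*$ contains the local orbit of $p$, and it does not change when $p$ and $a$ are moved by these flows.

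In an affine chart around $p$, the condition $p'\in Y^*$ is the solvability of a countable system of polynomial equations. The unknowns are the Taylor coefficients of $a'$, of the isomorphism and of its inverse. The equations depend regularly on $p'$. A finite subsystem is solvable on a constructible set containing the local orbit, and hence on a dense open subset of $Y$. A countable system over $\C$ is solvable if all its finite subsystems are \cite{Lang}. Thus $Y^*$ contains the complement of countably many proper subvarieties of $Y$.

Suppose that $Y\to F$ is not birational. Then its fibre over a very general point $M_1$ contains at least two points of $Y^*$. Move $p$ along its orbit so that its first component is such a point. This contradicts Proposition \ref{prop:Rigidity}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:Liouville}]
Fix a generic $e\in F$. For all small $s\in\C^n$ outside a proper analytic subset we have $(e,\exp(s\theta)e)\in U$. The local orbit of this pair is the graph of $\exp(s\theta)$. By Proposition \ref{prop:Graph}, $\exp(s\theta)$ is the germ of a rational map of $F$. Every small $s$ is a sum of two such vectors, so all small $\exp(s\theta)$ are birational. Hence the local addition law
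\begin{align*}
\exp(s\theta)e*\exp(s'\theta)e=\exp((s+s')\theta)e
\end{align*}
is rational in each argument separately.

It is then rational, by the following classical argument. Let $f(x,y)$ be a coordinate of $x*y$. By Baire's theorem there are linearly independent regular functions $\varphi_1,\dots,\varphi_r$ such that the functions $f(\cdot,y)\varphi_i$ and $\varphi_i$ are linearly dependent for all $y$ in a set that is dense in some open set, and hence for all $y$. The coefficients of a relation can be taken to be minors of the values of these functions at finitely many points $x$. These minors are rational in $y$, and the relation expresses $f$ as a rational function.

So $*$ is a commutative and associative rational law whose translations are birational. By Weil's theorem \cite{Weil}, there is a birational map from $F$ to a commutative algebraic group which carries $*$ to the group law. The $\theta_j$ commute with translations, so they go to invariant vector fields. The domain of definition of this map is stable under the flows, which are transitive on $F$. Hence the map is regular and \'etale on $F$. Being birational, it is an open embedding.
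\end{proof}

\section{Examples of detachable flows}
\label{sec:Examples}

\subsection{One symmetry}

Suppose that $\delta$ has a symmetry $\eta$ with $\eta=f\delta$ on $R$, where $f$ is a nonconstant rational function. Then
\begin{align*}
\frac{\eta-f(M)\,\delta}{f(M')-f(M)}
\end{align*}
satisfies Definition \ref{def:Detachable}. Symmetries of this shape for $N=1$ are the starting point of the classification in \cite{BS23}. By Theorem \ref{th:Painleve}, a single one forces the Painlev\'e property of the commutative system. For example, for $m\geqslant4$ the system $\dot x=y$, $\dot y=x^m$ has the branched solution $x=ct^{-2/(m-1)}$. So none of its lifts to the free algebra has such a symmetry, in any degree.

\subsection{Kontsevich system}

\begin{lemma}
Let $H$ be spanned by the traces of all powers of a family of square matrices over $\A$. Then $H$ is nondegenerate on every component $R$.
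\end{lemma}
\begin{proof}
Let $L$ belong to the family. Near a generic point the distinct eigenvalues $\nu_j$ of $M(L)$ are holomorphic and have constant multiplicities $m_j$. For a polynomial $f$ we have $d\tr f(L)=\sum m_jf'(\nu_j)d\nu_j$. For generic $(M,M')$ the nonconstant eigenvalues at $M'$ differ from all eigenvalues at $M$. Choose a polynomial $g$ with $g'=f'$ at the former and $g'=0$ at the latter. Then $d\tr g(L)$ vanishes at $M$ and equals $d\tr f(L)$ at $M'$.
\end{proof}

Thus condition (i) of Theorem \ref{th:Liouville} is automatic for spectral invariants. The Kontsevich system on $\C\langle u^{\pm1},v^{\pm1}\rangle$ is the Hamilton flow of
\begin{align*}
h=u+v+u^{-1}+v^{-1}+u^{-1}v^{-1},
\end{align*}
and the classes of the powers $h^j$ commute \cite{Art15}. By Corollary \ref{cor:Hamilton}, the matrices $u(t),v(t)$ have no branch points under any of these flows, for any $N$.

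\subsection{An isomonodromic hierarchy}

For a polynomial $\varphi$ define a derivation of $\C\langle x,y\rangle$ by
\begin{align}
\delta_\varphi(x)=[y,\varphi(x)],\qquad\delta_\varphi(y)=\varphi(x).
\label{eq:Isomonodromy}
\end{align}
With $w_i=x^iyx^{l+m-1-i}$ we have
\begin{align*}
\delta_{x^l}(x^m)=\sum_{i<l}w_i+\sum_{i<m}w_i-\sum_{i<l+m}w_i,
\end{align*}
which is symmetric in $l$ and $m$. It follows that all $\delta_\varphi$ commute. For generic $(M,M')$ the matrices $M(x)$ and $M'(x)$ have disjoint spectra. So some polynomial of degree less than $2N$ vanishes at the first matrix and agrees with $\varphi$ at the second. Hence every $\delta_\varphi$ is detachable for every $N$.

Equations (\ref{eq:Isomonodromy}) express the compatibility of $\Psi_z=(y-zx)\Psi$ and $\Psi_t=z\varphi(x)\Psi$. They are isomonodromy equations, and for $N=3$ they contain the fourth Painlev\'e equation, see \cite{Boa}. Their Painlev\'e property is known from the Riemann--Hilbert problem \cite{Miwa,Mal}. Theorem \ref{th:Painleve} derives the absence of branching from commutativity alone. The example also shows that the theorem reaches beyond flows that are solved by abelian functions.

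\subsection{Degenerate systems}

On $\C\langle x,y,z\rangle$ consider the flows $\dot y=z^j$ and the flow $\dot x=x^3$, with the other generators fixed in each case. They commute, and the last one has branch points. So the passage to a subspace in Corollary \ref{cor:Hierarchy} is necessary.

On $\C\langle x,y\rangle$ with the constant symplectic double bracket, let $H$ be spanned by $x^3y$, and let $N=1$. Condition (ii) of Theorem \ref{th:Liouville} is clear. In size $2$, let $q_i$ be the eigenvalues of $x$ and let $p_i$ be the diagonal entries of $y$ in the eigenbasis of $x$. The symmetric functions of $q_1^3p_1$ and $q_2^3p_2$, together with the Casimir $\tr[x,y]^2$, generate a complete field. So (iii) holds too. But the flow is $\dot x=\pm x^3$, so condition (i) cannot be dropped.

\section{Conclusion and discussion}

We have shown that a nondegenerate noncommutative hierarchy has no branch points, and that a nondegenerate noncommutative Liouville system is linear on algebraic groups. In both cases the reason is that the difference of two solutions satisfies a linear system of finite rank.

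Two questions are not settled here. Theorem \ref{th:Painleve} concerns branching only, and it does not exclude single-valued essential singularities or natural boundaries. We do not know whether the solutions of a detachable flow are always meromorphic. Theorem \ref{th:Liouville} does not identify the groups that occur, and it is natural to ask whether they are always built from generalized Jacobians.

\begin{thebibliography}{AMV04}

\bibitem[AMV04]{AMV} M.~Adler, P.~van Moerbeke, P.~Vanhaecke. \emph{Algebraic integrability, Painlev\'e geometry and Lie algebras}. Springer, 2004.

\bibitem[Art15]{Art15} S.~Arthamonov. Noncommutative inverse scattering method for the Kontsevich system. \emph{Lett. Math. Phys.} 105, 2015. arXiv:1410.5493.

\bibitem[Art17]{Art17} S.~Arthamonov. Modified double Poisson brackets. \emph{J. Algebra} 492, 2017. arXiv:1608.08287.

\bibitem[AZ10]{AZ} M.~Ayoul, N.~T.~Zung. Galoisian obstructions to non-Hamiltonian integrability. \emph{C. R. Math.} 348, 2010.

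\bibitem[Boa12]{Boa} P.~Boalch. Simply-laced isomonodromy systems. \emph{Publ. Math. IH\'ES} 116, 2012.

\bibitem[BS98]{BS98} S.~Balandin, V.~Sokolov. On the Painlev\'e test for non-Abelian equations. \emph{Phys. Lett. A} 246, 1998.

\bibitem[BS23]{BS23} I.~Bobrova, V.~Sokolov. On classification of non-abelian Painlev\'e type systems. arXiv:2303.10347.

\bibitem[CB11]{CB} W.~Crawley-Boevey. Poisson structures on moduli spaces of representations. \emph{J. Algebra} 325, 2011.

\bibitem[Fai24]{Fai} M.~Fairon. Modified double brackets and a conjecture of S.~Arthamonov. arXiv:2405.17930.

\bibitem[GG21]{GG} M.~Goncharov, V.~Gubarev. Double Lie algebras of a nonzero weight. arXiv:2104.13678.

\bibitem[Kat82]{Katz} N.~Katz. A conjecture in the arithmetic theory of differential equations. \emph{Bull. Soc. Math. France} 110, 1982.

\bibitem[Kon11]{Kon} M.~Kontsevich. Noncommutative identities. arXiv:1109.2469.

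\bibitem[KVV14]{KVV} D.~Kaliuzhnyi-Verbovetskyi, V.~Vinnikov. \emph{Foundations of free noncommutative function theory}. AMS, 2014.

\bibitem[Lan52]{Lang} S.~Lang. Hilbert's Nullstellensatz in infinite-dimensional space. \emph{Proc. Amer. Math. Soc.} 3, 1952.

\bibitem[Lun73]{Luna} D.~Luna. Slices \'etales. \emph{M\'em. Soc. Math. France} 33, 1973.

\bibitem[Mal83]{Mal} B.~Malgrange. Sur les d\'eformations isomonodromiques II. In \emph{Math\'ematique et physique}, Progr. Math. 37, 1983.

\bibitem[Miw81]{Miwa} T.~Miwa. Painlev\'e property of monodromy preserving deformation equations and the analyticity of $\tau$ functions. \emph{Publ. RIMS} 17, 1981.

\bibitem[MRS07]{MRS} J.~Morales-Ruiz, J.-P.~Ramis, C.~Sim\'o. Integrability of Hamiltonian systems and differential Galois groups of higher variational equations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 40, 2007.

\bibitem[MS00]{MS} A.~Mikhailov, V.~Sokolov. Integrable ODEs on associative algebras. \emph{Comm. Math. Phys.} 211, 2000.

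\bibitem[PS03]{vdPS} M.~van der Put, M.~Singer. \emph{Galois theory of linear differential equations}. Springer, 2003.

\bibitem[SW18]{SW} V.~Sokolov, T.~Wolf. Non-commutative generalization of integrable quadratic ODE systems. arXiv:1807.05583.

\bibitem[VdB08]{VdB} M.~Van den Bergh. Double Poisson algebras. \emph{Trans. Amer. Math. Soc.} 360, 2008.

\bibitem[WE12]{WE} T.~Wolf, O.~Efimovskaya. On integrability of the Kontsevich non-abelian ODE system. \emph{Lett. Math. Phys.} 100, 2012.

\bibitem[Wei55]{Weil} A.~Weil. On algebraic groups of transformations. \emph{Amer. J. Math.} 77, 1955.

\bibitem[Whi66]{Whi} J.~Whittaker. A mountain-climbing problem. \emph{Canad. J. Math.} 18, 1966.

\end{thebibliography}

\end{document}
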